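\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\hp}{{\hat p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{\textbf{A Direct Proof of the Critical Mass Phenomenon in Stationary Second Order Mean-field Games Systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cirant, Kong, Wei and Zeng proved that a stationary Mean-field Games (MFG) system with mass critical decreasing cost has a ground state exactly when the total mass is below a threshold $M^*$. We give a short proof that uses only linear elliptic theory as input. First, one rescaling gives the local $W^{2,p}$ estimate for Hamilton-Jacobi equations. Next, a duality inequality produces the value function directly from an unregularized density. It yields both the optimizer of the Gagliardo-Nirenberg type inequality and the regularity of every ground state. We need no mollified coupling, subcritical approximation or Pohozaev identity, and we assume less on the potential. The blow-up behavior as $M\nearrow M^*$ follows from the same estimates.
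\end{abstract}

\tableofcontents

\section{Introduction}

Many models in economics involve too many agents for their strategies to be computed one at a time. Mean-field games, introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC}, replace the agents by a density and a single value function. When agents are rewarded for gathering, aggregation competes with diffusion, and the outcome can depend on the size of the population.

\subsection{Stationary Mean-field Games Systems}

Let $n\ge2$, $r>1$ and $r'=\frac r{r-1}$. Let $H(\xi)=C_H|\xi|^{r'}$ with $C_H>0$, and let $L(v)=C_L|v|^r$ be its Legendre transform. We study
\begin{equation}\label{MFG}
\left\{\begin{array}{ll}
-\Delta u+H(\nabla u)+\lambda=V(x)-m^{\alpha},&x\in\R^n,\\
\Delta m=\nabla\cdot w,\quad w=-m\nabla H(\nabla u),&x\in\R^n,\\
\int_{\R^n}m\,dx=M,
\end{array}\right.
\end{equation}
at the mass critical exponent $\alpha:=r/n$. Integrals and norms without a domain are taken over $\R^n$. Set
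\[
K(m,w):=\int mL\Big(\frac wm\Big),\qquad P(m):=\frac1{1+\alpha}\int m^{1+\alpha}.
\]
Where $m=0$, the first integrand is $0$ if $w=0$ and $+\infty$ otherwise. A pair $(m,w)\in L^1\times L^1$ is \emph{admissible} if $m\ge0$, $\Delta m=\nabla\cdot w$ in distributions, and $K(m,w)<\infty$. Ground states are the minimizers of
\begin{equation}\label{eM}
e_M:=\inf\Big\{\E(m,w):\ (m,w)\text{ admissible},\ \int m=M,\ \int Vm<\infty\Big\},
\end{equation}
where $\E(m,w):=K(m,w)+\int Vm-P(m)$. The associated Gagliardo-Nirenberg constant and the critical mass are
\[
\Gamma:=\inf_{\substack{(m,w)\text{ admissible}\\ m\not\equiv0}}\frac{K(m,w)\big(\int m\big)^\alpha}{\int m^{1+\alpha}},\qquad M^*:=[(1+\alpha)\Gamma]^{1/\alpha}.
\]
Thus every admissible pair satisfies
\begin{equation}\label{GN}
P(m)\le\Big(\frac1{M^*}\int m\Big)^\alpha K(m,w).
\end{equation}

Cesaroni and Cirant \cite{CC} treated exponents below $r/n$. The critical case was settled by Cirant, Kong, Wei and Zeng \cite{CKWZ} in three stages. They prove a local $W^{2,p}$ estimate through weighted Morrey norms. They reach an optimizer of $\Gamma$ as a limit of the subcritical ground states of \cite{CC}, using Pohozaev identities. Finally they solve \eqref{eM}. For $r\le n$ this last stage mollifies the coupling, invokes the ergodic Hamilton-Jacobi theory on $\R^n$, and removes the mollifier by a uniform $L^\infty$ bound.

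Kong, Tong and Zeng \cite{KTZ} recently gave another construction of the optimizer, for more general Hamiltonians and exponents. It passes through a vanishing potential, and it also relies on regularization, the Morrey estimates and Pohozaev identities.

\subsection{Main results}

We assume that the potential is locally H\"older continuous and satisfies
\begin{itemize}
\item[(V).] $\inf V=0$, $V(x)\to\infty$ as $|x|\to\infty$, and there is $A\ge1$ such that $1+V(y)\le A(1+V(x))$ whenever $|x-y|\le1$.
\end{itemize}
This is implied by conditions (V1)--(V2) of \cite{CKWZ}. It forces $V(x)\le Ce^{C|x|}$.

We prove Theorems 1.1--1.5 of \cite{CKWZ} in the following form, with the same numbering. The first concerns the equation
\begin{equation}\label{HJ}
-\Delta u+H(\nabla u)=f.
\end{equation}

\begin{theorem}\label{T1}
Let $\max\{1,n/r\}<p<\infty$, and let $u\in W^{2,p}_{\loc}(\Omega)$ solve \eqref{HJ} with $\|f\|_{L^p(\Omega)}\le N$. Then for every $\Omega'\subset\subset\Omega$,
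\[
\|\nabla u\|_{L^{pr'}(\Omega')}+\|D^2u\|_{L^p(\Omega')}\le C(N,\Omega',\Omega,n,p,r,C_H).
\]
\end{theorem}

This estimate was conjectured by P.-L. Lions. It is due to Cirant and Goffi \cite{CG} on the torus, and its local form is due to Cirant and Verzini \cite{CV} for $r'>2$ and to \cite{CKWZ} for $r'\ge\frac n{n-1}$.

Next we consider the potential-free problem. An optimizer of $\Gamma$ is called \emph{normalized} if $\int m=M^*$ and $K(m,w)=P(m)=1$.

\begin{theorem}\label{T2}
We have $0<\Gamma<\infty$, and the following hold.
\begin{itemize}
\item[(i).] $\Gamma$ is attained. More precisely, let $(m_k,w_k)$ be admissible with $\int m_k\le M^*$, $K(m_k,w_k)\le1$ and $P(m_k)\to1$. Up to translations and a subsequence, $m_k\to m_0$ in $L^1$ and $w_k\rightharpoonup w_0$ in distributions, where $(m_0,w_0)$ is a normalized optimizer.
\item[(ii).] For every normalized optimizer there is $u_0\in C^2(\R^n)$ such that $(m_0,w_0,u_0)$ solves \eqref{MFG} with $V\equiv0$, $M=M^*$ and $\lambda=\lambda^*:=-\frac r{nM^*}$. Moreover $m_0\in W^{1,s}(\R^n)$ for all $1<s<\infty$, and $0<m_0\le Ce^{-c|x|}$.
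\end{itemize}
\end{theorem}

The main theorem is the classification by mass.

\begin{theorem}\label{T3}
Assume (V).
\begin{itemize}
\item[(i).] If $0<M<M^*$, then \eqref{eM} has a minimizer. Every minimizer $(m_M,w_M)$ belongs to $W^{1,s}(\R^n)\times L^s(\R^n)$ for all $1<s<\infty$. It solves \eqref{MFG} with some $\lambda_M\in\R$ and some $u_M\in C^2(\R^n)$ that tends to $+\infty$ at infinity.
\item[(ii).] If $M>M^*$, then $e_M=-\infty$ and there is no minimizer.
\item[(iii).] If $M=M^*$, then $e_M=0$ and there is no minimizer.
\end{itemize}
\end{theorem}

In contrast with \cite{CKWZ}, part (iii) requires nothing of the zero set $\mathcal Z:=\{V=0\}$.

\begin{remark}
The admissible classes in \cite{CKWZ} also require $m\in W^{1,\hat q}$ for a certain $\hat q>1$ and, in the definition of $\Gamma$, a finite moment of $m$. The optimizers, minimizers and test pairs in our proofs meet these requirements. Hence $\Gamma$, $M^*$, $e_M$ and the minimizers are the same in both settings.
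\end{remark}

The last two theorems describe the limit $M\nearrow M^*$. They are not needed for Theorem \ref{T3}.

\begin{theorem}\label{T4}
Assume (V). For $M<M^*$ let $\eps:=K(m_M,w_M)^{-1/r}$. Let $x_\eps$ be a minimum point of $u_M$, normalized by $u_M(x_\eps)=0$, and let $\bar x_\eps$ be a maximum point of $m_M$. As $M\nearrow M^*$,
\[
\eps\to0,\qquad \operatorname{dist}(x_\eps,\mathcal Z)\to0,\qquad |\bar x_\eps-x_\eps|=O(\eps).
\]
Along a subsequence,
\[
(m_\eps,w_\eps,u_\eps)(x):=(\eps^nm_M,\eps^{n+1}w_M,\eps^{r-2}u_M)(x_\eps+\eps x)
\]
converges in $L^s\times L^s\times C^2_{\loc}$, for all $1\le s\le\infty$, to a triple $(m_0,w_0,u_0)$ as in Theorem \ref{T2}(ii).
\end{theorem}

\begin{theorem}\label{T5}
Suppose also that $\mathcal Z=\{z_1,\dots,z_l\}$ and $V(x)=(a_i+o(1))|x-z_i|^{q_i}$ as $x\to z_i$, with $a_i,q_i>0$. Set $q:=\max_iq_i$, $\delta:=1-(M/M^*)^\alpha$, and
\[
h_i(y):=a_i\int|x+y|^qm_0(x)\,dx,\qquad h:=\min\{h_i(y):\ q_i=q,\ y\in\R^n\}.
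\]
Along the subsequence of Theorem \ref{T4},
\[
e_M\sim\frac{q+r}q\Big(\frac{qh}r\Big)^{\frac r{q+r}}\delta^{\frac q{q+r}},\qquad \eps\sim\Big(\frac{r\delta}{qh}\Big)^{\frac1{q+r}}.
\]
Along a further subsequence, $(x_\eps-z_i)/\eps\to y$ for some $i$ and $y$ with $q_i=q$ and $h_i(y)=h$.
\end{theorem}

Our argument rests on the exponent
\[
\hp:=1+\frac nr,
\]
which is conjugate to $1+\alpha$ and larger than $n/r$. If $m$ has finite energy, then $m^\alpha\in L^\hp$. So Theorem \ref{T1} allows us to solve the Hamilton-Jacobi equation with right-hand side $V-m^\alpha$ before anything else is known about $m$. Proposition \ref{dual} does this, and it bounds the error in the relation $w=-m\nabla H(\nabla u)$ by an energy excess. For a minimizer the excess is zero, which gives Theorem \ref{T3}. Along an optimizing sequence it tends to zero, which gives Theorem \ref{T2}.

Several ideas come from earlier work.
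\begin{itemize}
\item Blow-up combined with a Liouville theorem is the scheme of \cite{CV,CKWZ}. We normalize the norm to be estimated, which removes their intermediate H\"older and Morrey bounds. Our choice of scale is close to the doubling lemma of \cite{PQS} and to Kong's endpoint argument \cite{Kong}. The Liouville step is Bernstein's method, as in \cite{Lions}.
\item Linearizing the coupling at a minimizer is taken from \cite{CC}. Kong \cite{Kong} combines this with duality and maximal regularity for increasing costs on the torus. The identity \eqref{identity} is standard in ergodic control; see for instance \cite{ABR}.
\item Using the value function as a Lyapunov function follows \cite{MPR,CC,CKWZ}. The translation argument goes back to Lieb \cite{Lieb}. The scaling tests and the proof of Theorem \ref{T5} are those of \cite{GS,CKWZ}.
\end{itemize}
The only PDE results we quote are linear: the Calder\'on-Zygmund and Schauder estimates, the strong maximum principle \cite{GT}, and Lemma \ref{harnack} below.

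Section \ref{S2} proves Theorem \ref{T1}. Section \ref{S3} contains the duality inequality and the a priori estimates. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{S4} and \ref{S5}, and Theorems \ref{T4} and \ref{T5} in Section \ref{S6}. Constants $c,C>0$ may depend on $n$, $r$ and $C_H$, and may vary between occurrences.

\section{Interior Regularity of Hamilton-Jacobi Equations}\label{S2}

In this section $\max\{1,n/r\}<p<\infty$. Then $W^{1,p}$ embeds compactly in $L^{pr'}$ on balls, because $\frac1p-\frac1{pr'}=\frac1{pr}<\frac1n$. We use the Calder\'on-Zygmund estimate in the form
\begin{equation}\label{CZ}
\|\nabla u\|_{W^{1,s}(B')}\le C\big(\|\Delta u\|_{L^s(B)}+\|\nabla u\|_{L^s(B)}\big),\qquad B'\subset\subset B,\quad 1<s<\infty.
\end{equation}
If $u$ solves \eqref{HJ}, then $\rho^{r-2}u(x+\rho y)$ solves it with right-hand side $\rho^rf(x+\rho y)$.

\begin{lemma}\label{boot}
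Let $u\in W^{2,p}(B_1)$ solve \eqref{HJ} with $\|f\|_{L^\infty(B_1)}+\|\nabla u\|_{L^{pr'}(B_1)}\le N$. Then $\|\nabla u\|_{C^{0,1/2}(B_{1/2})}\le C(N,p)$.
\end{lemma}

\begin{proof}
A bound for $\nabla u$ in $L^s$, with $s\ge pr'$, gives by \eqref{CZ} a bound in $W^{1,s/r'}$ on a smaller ball. Sobolev's inequality then lets us lower $1/s$ by any amount less than $\frac1n-\frac{r'-1}s$, as long as $1/s$ stays positive. This quantity is at least $\frac1n-\frac1{pr}>0$. After finitely many steps $s\ge2nr'$, and $\nabla u$ is bounded in $W^{1,2n}\subset C^{0,1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By covering and scaling, we may take $u\in W^{2,p}(B_1)$ and $\Omega'=B_{1/2}$. Put $\sigma:=r-n/p>0$, $d(x):=1-|x|$, and
\[
\Psi_u(t):=\max_{x\in\overline B_1}\ (td(x))^\sigma\,\|H(\nabla u)\|_{L^p(B_{td(x)}(x))},\qquad 0\le t\le1.
\]
The function $\Psi_u$ is continuous and vanishes at $0$. It suffices to find $t>0$, independent of $u$ and $f$, such that $\Psi_u(t)\le1$. Indeed, a covering then bounds $H(\nabla u)$ in $L^p(B_{3/4})$, and \eqref{CZ} gives the result.

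If there is no such $t$, there are solutions $u_k$ and numbers $t_k\to0$ with $\Psi_{u_k}(t_k)=1$. Let $x_k$ attain the maximum, and set
\[
\rho_k:=t_kd(x_k),\qquad v_k(y):=\rho_k^{r-2}u_k(x_k+\rho_ky).
\]
For $|y|\le1/(2t_k)$ we have $t_kd(x_k+\rho_ky)\ge\rho_k/2$. Therefore
\begin{equation}\label{norm}
\|H(\nabla v_k)\|_{L^p(B_1)}=1,\qquad \|H(\nabla v_k)\|_{L^p(B_{1/2}(y))}\le2^\sigma\quad\text{for }|y|\le\frac1{2t_k}.
\end{equation}
The right-hand side in the equation for $v_k$ has $L^p$ norm at most $\rho_k^\sigma N\to0$. By \eqref{CZ}, after adding constants, a subsequence converges weakly in $W^{2,p}_{\loc}(\R^n)$ and strongly in $W^{1,pr'}_{\loc}(\R^n)$. The limit $v$ solves $\Delta v=H(\nabla v)$ and inherits \eqref{norm} for all $y$. Lemma \ref{boot} shows that $\nabla v$ is bounded on $\R^n$, and Schauder's estimates give $v\in C^3$.

The bounded function $z:=|\nabla v|^2$ satisfies
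\[
\Delta z-\nabla H(\nabla v)\cdot\nabla z=2|D^2v|^2\ge\frac2n(\Delta v)^2=\frac{2C_H^2}n\,z^{r'}.
\]
At a maximum point of $z-\eta\sqrt{1+|y|^2}$, the left side is at most $C\eta$. Hence $z-\eta\sqrt{1+|y|^2}\le(C\eta)^{1/r'}$ everywhere. Letting $\eta\to0$ gives $z\equiv0$, which contradicts the equality in \eqref{norm}.
\end{proof}

Theorem \ref{T1} and the compact embedding give the following.

\begin{corollary}\label{stab}
Let $u_k\in W^{2,p}_{\loc}(\R^n)$ solve \eqref{HJ} with right-hand sides $f_k\to f$ in $L^p_{\loc}$. After adding constants, a subsequence converges in $W^{1,pr'}_{\loc}$ to a solution $u\in W^{2,p}_{\loc}$ of \eqref{HJ}.
\end{corollary}

\section{Duality and Estimates: Fokker-Planck and Hamilton-Jacobi Equations}\label{S3}

We treat the two equations of \eqref{MFG} separately, and then together.

\subsection{Fokker-Planck Equations}

We quote the local regularity and Harnack inequality for linear equations; see \cite[Sections 1.6 and 1.7]{BKRS}.

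\begin{lemma}\label{harnack}
Let $s>n$ and $\|b\|_{L^s(B_2)}\le N$. Let $m\ge0$ satisfy $m,\,m|b|\in L^1(B_2)$ and $\Delta m+\nabla\cdot(mb)=0$ in distributions. Then $m\in W^{1,s}_{\loc}(B_2)$ and $\sup_{B_1}m\le C(N,s)\inf_{B_1}m$.
\end{lemma}

The integrand of $K$ is nonnegative, convex and lower semicontinuous in $(m,w)$. So $K$ does not increase under mollification, and it is lower semicontinuous under weak $L^1_{\loc}$ convergence. The same semicontinuity holds for the integral over a ball. With $\ell:=\frac{n+r}{n+1}>1$, whose conjugate exponent is $\hp r'$, H\"older's inequality gives
\begin{equation}\label{wbound}
\|w\|_1\le CK(m,w)^{1/r}\|m\|_1^{1/r'},\qquad \|w\|_\ell\le CK(m,w)^{1/r}\|m\|_{1+\alpha}^{1/r'}.
\end{equation}
Compactly supported admissible pairs exist: take $(\eta^j,\nabla\eta^j)$ with $0\le\eta\in C_c^\infty$ and an integer $j\ge r$.

\begin{lemma}\label{compact}
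\begin{itemize}
\item[(i).] Every admissible pair satisfies
\begin{equation}\label{interp}
\|m\|_{1+\alpha}\le Ct^{-\frac{nr}{n+r}}\|m\|_1+Ct^{\frac{r^2}{n+r}}K(m,w)\qquad\text{for all }t>0.
\end{equation}
In particular $0<\Gamma<\infty$. For $t\le1$, \eqref{interp} also holds on every cubic torus of side at least $2$, with the same $C$.
\item[(ii).] Let $(m_k,w_k)$ be admissible, with $\int m_k$ and $K(m_k,w_k)$ bounded. Along a subsequence, $m_k\to m$ in $L^{1+\alpha}_{\loc}$ and $w_k\rightharpoonup w$ in $L^\ell$, and $(m,w)$ is admissible. If $(m_k)$ is tight, then $m_k\to m$ in $L^1\cap L^{1+\alpha}$. If $\inf_kP(m_k)>0$, the pairs can be translated so that $m\not\equiv0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S_tm(x)$ be the average of $m$ over $B_t(x)$, and let
\[
G_t(x):=\frac x{n|B_1|}\big(|x|^{-n}-t^{-n}\big)\mathbf 1_{B_t}(x).
\]
This field is the gradient of a compactly supported function, and its divergence is $\delta_0-\mathbf 1_{B_t}/|B_t|$. So $\Delta m=\nabla\cdot w$ gives $m-S_tm=\sum_i(G_t)_i*w_i$. The norm of $G_t$ in $L^{(n+r)'}$ is $Ct^{r/(n+r)}$. Young's convolution inequality yields
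\begin{equation}\label{avg}
\|m-S_tm\|_{1+\alpha}\le Ct^{\frac r{n+r}}\|w\|_\ell,\qquad \|S_tm\|_{1+\alpha}\le Ct^{-\frac{nr}{n+r}}\|m\|_1.
\end{equation}

(i). If $m$ is bounded, insert \eqref{wbound} in \eqref{avg} and absorb the factor $\|m\|_{1+\alpha}^{1/r'}$ to get \eqref{interp}. The general case follows by mollification. The proof on a torus is identical. The choice $t^r=\|m\|_1/K(m,w)$ gives $\Gamma>0$.

(ii). By (i) and \eqref{wbound}, $w_k$ is bounded in $L^\ell$. So $\|m_k-S_tm_k\|_{1+\alpha}\to0$ as $t\to0$, uniformly in $k$. For fixed $t$, the sequence $S_tm_k$ is bounded in $L^\infty$ and precompact in $L^1_{\loc}$. This gives the local convergence, and the limit is admissible by semicontinuity and \eqref{wbound}.

Under tightness $m_k\to m$ in $L^1$, hence in $L^{1+\alpha}$ by \eqref{avg}. If $\inf_kP(m_k)>0$, fix $t$ so small that $\|S_tm_k\|_{1+\alpha}\ge c$. Since the masses are bounded, $S_tm_k(y_k)\ge c'>0$ at some point $y_k$. Translate $y_k$ to the origin.
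\end{proof}

\subsection{Hamilton-Jacobi Equations}

For an admissible pair and a function $u$, define
\[
\D(m,w;u):=\int\Big[mL\Big(\frac wm\Big)+w\cdot\nabla u+mH(\nabla u)\Big].
\]
By Fenchel's inequality the integrand is nonnegative, and it vanishes exactly where $w=-m\nabla H(\nabla u)$. Suppose that $u\in C^2(\R^n)$ solves $-\Delta u+H(\nabla u)+\lambda=f$, with $f$ and $\nabla u$ bounded. Then
\begin{equation}\label{identity}
\D(m,w;u)=K(m,w)+\int(f-\lambda)m.
\end{equation}
To see this, test $\Delta m=\nabla\cdot w$ with $u\chi(\cdot/R)$, where $\chi\in C_c^\infty(B_2)$ equals $1$ on $B_1$. Since $u$ grows at most linearly, the terms with derivatives of $\chi$ are bounded by $C\int_{|x|>R}(m+|w|)$. Hence $\int(m\Delta u+w\cdot\nabla u)=0$, which is \eqref{identity}.

The next lemma is classical. We include its proof.

\begin{lemma}\label{cell}
Let $f$ be smooth on a flat torus. There are $u\in C^2$, $\lambda\in\R$ and a bounded probability density $\mu$ such that
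\[
-\Delta u+H(\nabla u)+\lambda=f,\qquad \Delta\mu+\nabla\cdot(\mu\nabla H(\nabla u))=0.
\]
\end{lemma}

\begin{proof}
The map $(u,\lambda)\mapsto-\Delta u+H(\nabla u)+\lambda$ is $C^1$ from $\{u\in W^{2,2n}:\int u=0\}\times\R$ to $L^{2n}$. Its derivative
\[
(v,c)\mapsto g:=-\Delta v+\nabla H(\nabla u)\cdot\nabla v+c
\]
is a compact perturbation of an isomorphism. If $g\ge0\ge c$, the strong maximum principle gives $v=0$, and then $c=0$. So the derivative is invertible, and the functional $g\mapsto c$ is positive.

Solutions with right-hand side $\tau f$, $0\le\tau\le1$, are $C^2$. They satisfy $|\lambda|\le\|f\|_\infty$ by the maximum principle, so they are bounded in $W^{2,2n}$ by Theorem \ref{T1}. The set of $\tau$ for which a solution exists is therefore open and closed, and it contains $0$.

Take $\tau=1$. The positive functional $g\mapsto c$ sends $1$ to $1$, and it annihilates every $-\Delta v+\nabla H(\nabla u)\cdot\nabla v$. Its density is the required $\mu$, which is bounded by Lemma \ref{harnack}.
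\end{proof}

We now prove the central statement. Define
\[
Q_f(m,w):=K(m,w)+\int fm,\qquad \lambda(f):=\inf\Big\{Q_f(m,w):\ (m,w)\text{ admissible},\ \int m=1\Big\}.
\]
By homogeneity, $Q_f(m,w)\ge\lambda(f)\int m$ for every admissible pair.

\begin{proposition}\label{dual}
Let $f=V-W$ with $0\le W\in L^\hp(\R^n)$. Assume either that $V$ satisfies (V), or that $V\equiv0$ and $\lambda(f)<0$. Then $\lambda:=\lambda(f)$ is finite, and there is a solution $u\in W^{2,\hp}_{\loc}(\R^n)$ of $-\Delta u+H(\nabla u)+\lambda=f$ such that
\begin{equation}\label{defect}
\D(m,w;u)\le Q_f(m,w)-\lambda\int m\qquad\text{for every admissible pair.}
\end{equation}
If $f$ is locally bounded and $\liminf_{|x|\to\infty}f>\lambda$, then $u$ is bounded from below.
\end{proposition}

\begin{proof}
A compactly supported pair shows that $\lambda<\infty$, and \eqref{interp} with small $t$ shows that $\lambda>-\infty$.

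Let $\Omega_k:=[-k,k]^n$ and $T_k:=\inf_{\R^n\setminus\Omega_k}V$. Extend $\min\{f,T_k\}$ periodically from $\Omega_k$. Mollify it, with a radius less than $1$ and so small that the result $f_k$ satisfies
\[
\|f_k-\min\{f,T_k\}\|_{L^\hp(\Omega_k)}\le1/k.
\]
Then $f_k\to f$ in $L^\hp_{\loc}$, and $f_k\le T_k\le V$ outside $\Omega_k$. Let $(u_k,\lambda_k,\mu_k)$ be given by Lemma \ref{cell} for $f_k$, and put $\omega_k:=-\mu_k\nabla H(\nabla u_k)$.

\emph{Step 1: upper bound.} The function $u_k$ is periodic, so \eqref{identity} applies to it. For each admissible pair with $\int Vm<\infty$,
\begin{equation}\label{upper}
\lambda_k\int m+\D(m,w;u_k)=Q_{f_k}(m,w)\le Q_f(m,w)+\int_{\R^n\setminus\Omega_k}Wm+\frac{\|m\|_{1+\alpha}}k.
\end{equation}
The last two terms tend to zero. Hence $\limsup\lambda_k\le\lambda$.

\emph{Step 2: lower bound.} Let $K_k:=\int_{\Omega_k}\mu_kL(\omega_k/\mu_k)$. Testing the equation for $\mu_k$ with $u_k$ on the torus gives
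\[
\lambda_k=K_k+\int_{\Omega_k}f_k\mu_k\ge K_k+\int_{\Omega_k}\min\{V,T_k\}\mu_k-\int_{\Omega_k}W\mu_k-\frac1k\|\mu_k\|_{L^{1+\alpha}(\Omega_k)}.
\]
By \eqref{interp} with a small fixed $t$, the two subtracted terms total at most $\frac12K_k+C$. So $\lambda_k$, $K_k$, $\int_{\Omega_k}\min\{V,T_k\}\mu_k$ and $\|\mu_k\|_{L^{1+\alpha}(\Omega_k)}$ are all bounded.

By \eqref{wbound}, a subsequence of $\mathbf 1_{\Omega_k}(\mu_k,\omega_k)$ converges weakly in $L^{1+\alpha}\times L^\ell$. The limit $(\mu,\omega)$ is admissible, with $\int\mu\le1$. Along this subsequence, semicontinuity gives
\[
\liminf\lambda_k\ge Q_f(\mu,\omega)\ge\lambda\int\mu\ge\lambda.
\]
The last inequality holds in both cases. If $V\equiv0$, then $\lambda<0$. Under (V), the bound on $\int_{\Omega_k}\min\{V,T_k\}\mu_k$ gives tightness, so $\int\mu=1$.

\emph{Step 3: the limit.} We now have $\lambda_k\to\lambda$, so Corollary \ref{stab} provides a limit $u$ solving the equation. Along a subsequence $\nabla u_k\to\nabla u$ a.e., and Fatou's lemma in \eqref{upper} gives \eqref{defect}. If $\int Vm=\infty$, \eqref{defect} is trivial.

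Under the final hypothesis, there is $R$ such that $f_k>\lambda_k$ on $\Omega_k\setminus B_R$ for all large $k$. At a minimum point of $u_k$ the equation gives $f_k\le\lambda_k$. Thus $u_k\ge\min_{\overline B_R}u_k$ on $\R^n$. The $f_k$ are locally uniformly bounded, so $u_k\to u$ locally uniformly by Theorem \ref{T1} and Lemma \ref{boot}. Hence $u\ge\min_{\overline B_R}u$.
\end{proof}

\subsection{The Coupled System}

By a \emph{weak solution} of \eqref{MFG} we mean one with $0\le m\in L^1\cap L^{1+\alpha}$, $m\not\equiv0$ and $u\in W^{2,\hp}_{\loc}$, the second equation holding in distributions.

\begin{proposition}\label{reg}
Let $V\ge0$ be locally H\"older continuous, and put $U:=1+V$. Let $(m,w,u,\lambda)$ be a weak solution. Suppose that, for some $A\ge1$,
\[
U(y)\le AU(x)\ \text{ for }|x-y|\le1,\qquad V(0)+|\lambda|+\|m\|_1+\|m\|_{1+\alpha}\le A.
\]
Then the following hold, with constants depending only on $A$, $n$, $r$ and $C_H$.
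\begin{itemize}
\item[(i).] We have $u\in C^2$, the density $m$ is positive and locally H\"older continuous, and
\begin{equation}\label{local}
m(x)^\alpha\le CU(x)\Big(\int_{B_1(x)}m\Big)^\alpha,\qquad |\nabla u(x)|\le CU(x)^{1/r'}.
\end{equation}
\item[(ii).] Suppose also that $u$ is bounded from below, and that $g:=V-m^\alpha-\lambda\ge U/A$ outside $B_A$. Then $u\to\infty$ at infinity, its minimum points lie in $B_A$, and
\[
m+|w|\le Ce^{-c|x|^\beta}.
\]
Here $\beta=1$ if $V\equiv0$, and $\beta=\min\{1,r'-1\}$ otherwise. Moreover $m\in W^{1,s}(\R^n)$ for all $1<s<\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
(i). Fix $x$, put $\rho:=U(x)^{-1/r}\le1$, and define
\[
\tilde u(y):=\rho^{r-2}u(x+\rho y),\qquad \tilde m(y):=\rho^nm(x+\rho y).
\]
These solve the system with right-hand side $\rho^r(V(x+\rho y)-\lambda)-\tilde m^\alpha$. On $B_1$ the first term is bounded. The second is bounded in $L^\hp$, since $\int\tilde m^{1+\alpha}=\rho^r\int m^{1+\alpha}$.

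Theorem \ref{T1} bounds the drift $\nabla H(\nabla\tilde u)$ in $L^{\hp r}(B_{1/2})$, and $\hp r=n+r>n$. By Lemma \ref{harnack}, $\tilde m$ is H\"older continuous and
\[
\sup_{B_{1/4}}\tilde m\le C\inf_{B_{1/4}}\tilde m\le C\int_{B_1(x)}m.
\]
So the right-hand side is bounded on $B_{1/4}$, and Lemma \ref{boot} gives $|\nabla\tilde u(0)|\le C$. Scaling back gives \eqref{local}. The zero set of $m$ is open and closed, hence empty. Schauder's estimates give $u\in C^2$.

(ii). Normalize $\inf u=1$. Suppose that $a,R\ge1$ and $g\ge a^{r'}/A^2$ on $B_R(x)$. For a small $\kappa>0$ depending only on the data, the function $\phi(y):=1+\kappa a(R^2-|y-x|^2)/R$ satisfies
\[
-\Delta\phi+H(\nabla\phi)\le\big(2n\kappa+C_H(2\kappa)^{r'}\big)a^{r'}<g\quad\text{in }B_R(x).
\]
Hence $u-\phi$ has no interior minimum, and $u(x)\ge1+\kappa aR$. For $|x|\ge2A+2$, we apply this with $(a,R)=(U(x)^{1/r'},1)$ and with $(a,R)=(1,|x|/2)$. Since $U\le C$ on $B_{2A+2}$, we obtain
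\begin{equation}\label{lower}
u\ge c\big(|x|+U^{1/r'}\big)\quad\text{on }\R^n.
\end{equation}
At a minimum point of $u$ we have $g\le0$, so that point lies in $B_A$. By \eqref{local}, $u$ and $|g|$ are then bounded by $C$ on $B_A$. Also, \eqref{local} and \eqref{lower} give
\[
|\nabla u|^2\le CU^{2/r'}\le CUu^{1-\beta}.
\]

Let $\zeta$ be smooth and nonincreasing, with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. For $\eta,T>0$ put
\[
\Phi(s):=-\int_s^\infty e^{\eta\tau^\beta}\zeta(\tau/T)\,d\tau .
\]
Then $\Phi(u)\in C_c^2(\R^n)$ and $\Phi''(s)\le\eta s^{\beta-1}\Phi'(s)$. Testing the Fokker-Planck equation with $\Phi(u)$ and using the equation for $u$, we find
\[
0=\int m\Big[\Phi''(u)|\nabla u|^2-\Phi'(u)\big((r'-1)H(\nabla u)+g\big)\Big]\le\int m\,\Phi'(u)\,(C\eta U-g).
\]
Choose $\eta$ with $C\eta=1/(2A)$. Then $g-C\eta U\ge1/(2A)$ outside $B_A$, while the integral over $B_A$ is bounded independently of $T$. Letting $T\to\infty$ gives $\int me^{\eta u^\beta}\le C$.

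Now \eqref{local} and \eqref{lower} imply
\[
m(x)\le CU(x)^{1/\alpha}\exp\big(-c|x|^\beta-cU(x)^{\beta/r'}\big),\qquad |w|\le CU^{1/r}m.
\]
The exponential absorbs the powers of $U$, which proves the decay. Finally $m,w\in L^s$ and $\Delta m=\nabla\cdot w$, so $\nabla m\in L^s$ by the Calder\'on-Zygmund inequality.
\end{proof}

\section{The Optimal Gagliardo-Nirenberg Type Inequality}\label{S4}

We first record a consequence of \eqref{GN}. Let $0\le m\in L^{1+\alpha}$, let $(\mu,\omega)$ be admissible, and put $a:=\int\mu/M^*$. H\"older's inequality, \eqref{GN} and the arithmetic-geometric mean inequality give
\begin{equation}\label{key}
\begin{aligned}
\int m^\alpha\mu&\le(1+\alpha)P(m)^{\frac\alpha{1+\alpha}}\big(a^\alpha K(\mu,\omega)\big)^{\frac1{1+\alpha}}\\
&\le P(m)^{\frac\alpha{1+\alpha}}\Big(K(\mu,\omega)-\lambda^*\int\mu\Big),
\end{aligned}
\end{equation}
where we used $\lambda^*=-\alpha/M^*$. In particular, $\lambda(-m^\alpha)\ge\lambda^*$ whenever $P(m)\le1$.

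\begin{proof}[Proof of Theorem \ref{T2}]
Lemma \ref{compact} gives $0<\Gamma<\infty$.

(i). Sequences as in the statement exist. Indeed, the quotient defining $\Gamma$ is invariant under $(m,w)\mapsto(sm(tx),st\,w(tx))$, so a minimizing sequence can be scaled to have mass $M^*$ and $K=1$.

For any sequence as in the statement, \eqref{GN} gives $P(m_k)\le1$, $\int m_k\to M^*$ and $K(m_k,w_k)\to1$. By Lemma \ref{compact}, after translations and along a subsequence, $m_k\to m_0\not\equiv0$ in $L^{1+\alpha}_{\loc}$ and $w_k\rightharpoonup w_0$ in $L^\ell$. The limit satisfies $\int m_0\le M^*$ and $K(m_0,w_0)\le1$.

Let $f_k:=-m_k^\alpha$ and $\lambda_k:=\lambda(f_k)$. By \eqref{key},
\[
\lambda^*\int m_k\le\lambda_k\int m_k\le Q_{f_k}(m_k,w_k)=K(m_k,w_k)-(1+\alpha)P(m_k)\to-\alpha=\lambda^*M^*.
\]
So $\lambda_k\to\lambda^*<0$. Proposition \ref{dual} provides solutions $u_k$ of $-\Delta u_k+H(\nabla u_k)+\lambda_k=f_k$ with $\D(m_k,w_k;u_k)\to0$. By Corollary \ref{stab} we may assume that $\nabla u_k\to\nabla u$ in $L^{\hp r'}_{\loc}$, where
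\[
-\Delta u+H(\nabla u)+\lambda^*=-m_0^\alpha.
\]
On each ball, the integrals of $w_k\cdot\nabla u_k$ and of $m_kH(\nabla u_k)$ converge, because $\hp r'$ is conjugate to $\ell$ and $\hp$ to $1+\alpha$. The remaining term of $\D$ is lower semicontinuous. Hence $\D(m_0,w_0;u)=0$, and we have a weak solution of \eqref{MFG} with $V\equiv0$.

By Proposition \ref{reg}(i), $u\in C^2$, and $m_0$ and $\nabla u$ are bounded. So \eqref{identity} applies and gives
\[
\int m_0^{1+\alpha}=K(m_0,w_0)-\lambda^*\int m_0.
\]
Compare this with \eqref{key} for $m=\mu=m_0$. Since $m_0\not\equiv0$, we get $P(m_0)\ge1$. Therefore
\[
1\le P(m_0)\le\Big(\frac1{M^*}\int m_0\Big)^\alpha K(m_0,w_0)\le1,
\]
and $(m_0,w_0)$ is a normalized optimizer. No mass is lost, so $m_k\to m_0$ in $L^1$.

(ii). Let $(m_0,w_0)$ be any normalized optimizer, and put $f:=-m_0^\alpha$. Then $Q_f(m_0,w_0)=\lambda^*M^*$, so $\lambda(f)=\lambda^*$ by \eqref{key}. Proposition \ref{dual} gives $u_0$ with $\D(m_0,w_0;u_0)=0$, hence a weak solution. By \eqref{local}, $f$ is bounded and tends to $0>\lambda^*$ at infinity. So $u_0$ is bounded from below, and Proposition \ref{reg} gives the remaining assertions.
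\end{proof}

\section{Ground States and the Critical Mass}\label{S5}

We first show that any minimizer solves the system, whatever its mass.

\begin{lemma}\label{EL}
Assume (V), and let $(m,w)$ be a minimizer of \eqref{eM}. Then $(m,w)$ solves \eqref{MFG} for some $u$ and $\lambda$, all conclusions of Proposition \ref{reg} hold, and
\begin{equation}\label{lam}
\lambda M=K(m,w)+\int Vm-(1+\alpha)P(m).
\end{equation}
\end{lemma}

\begin{proof}
Put $f:=V-m^\alpha$. For every competitor $(\mu,\omega)$, convexity gives $P(\mu)\ge P(m)+\int m^\alpha(\mu-m)$. Hence
\[
Q_f(\mu,\omega)-Q_f(m,w)\ge\E(\mu,\omega)-\E(m,w)\ge0.
\]
So $Q_f(m,w)=\lambda M$ with $\lambda:=\lambda(f)$, which is \eqref{lam}. Proposition \ref{dual} gives $u$ with $\D(m,w;u)=0$, hence a weak solution.

By \eqref{local}, $m$ is locally bounded and $m^\alpha=o(1+V)$ at infinity. Thus $f-\lambda\ge\frac12(1+V)$ outside a ball. So $u$ is bounded from below, and Proposition \ref{reg}(ii) applies.
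\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $\delta:=1-(M/M^*)^\alpha$. By \eqref{GN}, every competitor satisfies
\begin{equation}\label{coer}
\E(m,w)\ge\delta K(m,w)+\int Vm.
\end{equation}

(i). Here $\delta>0$, and $e_M<\infty$ because compactly supported pairs exist. By \eqref{coer}, a minimizing sequence has bounded $K$ and is tight. By Lemma \ref{compact}, a subsequence has an admissible limit, with convergence of the densities in $L^1\cap L^{1+\alpha}$. Since $K$ and $\int Vm$ are lower semicontinuous, the limit is a minimizer. Lemma \ref{EL} gives the other assertions.

(ii). Take a normalized optimizer $(m_0,w_0)$, a point $x_0$ and $t>0$. The pair
\[
\frac M{M^*}\big(t^nm_0,\ t^{n+1}w_0\big)(t(x-x_0))
\]
has mass $M$. Computing its energy gives
\begin{equation}\label{test}
e_M\le\frac M{M^*}\Big[\delta t^r+\int V\Big(x_0+\frac xt\Big)m_0(x)\,dx\Big].
\end{equation}
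Choose $x_0\in\mathcal Z$. Since $V\le Ce^{C|x|}$ and $m_0\le Ce^{-c|x|}$, the integral is finite for large $t$ and tends to $0$ as $t\to\infty$. If $M>M^*$, then $\delta<0$, so $e_M=-\infty$. Every competitor has finite energy, so there is no minimizer.

(iii). Now $\delta=0$, so \eqref{coer} and \eqref{test} give $e_{M^*}=0$. By \eqref{coer}, a minimizer would satisfy $\int Vm=0$. But Lemma \ref{EL} gives $m>0$ everywhere, and $V\not\equiv0$. This is a contradiction.
\end{proof}

\section{Asymptotics of Ground States as $M\nearrow M^*$}\label{S6}

The constants in Proposition \ref{reg} are uniform along the rescaled minimizers, so the blow-up analysis needs no further PDE estimates.

\subsection{The Limiting Profile}

\begin{proof}[Proof of Theorem \ref{T4}]
It suffices to argue along subsequences of an arbitrary sequence $M\nearrow M^*$. By \eqref{coer} and \eqref{test}, $e_M\to0$. The nonnegative quantities $K(m_M,w_M)-P(m_M)$ and $\int Vm_M$ add up to $e_M$, so both tend to $0$. If $K(m_M,w_M)$ stayed bounded, Lemma \ref{compact} would produce a minimizer of mass $M^*$, contrary to Theorem \ref{T3}(iii). Hence $\eps\to0$.

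Define $(m_\eps,w_\eps,u_\eps)$ as in the statement, but for now with a centre $y_\eps$ in place of $x_\eps$. Then $K(m_\eps,w_\eps)=1$ and $P(m_\eps)\to1$. By Theorem \ref{T2}(i), we can choose $y_\eps$ so that $m_\eps\to m_0$ in $L^1$, where $(m_0,w_0)$ is a normalized optimizer. Since $m_0>0$ and
\[
\Big(\inf_{B_\eps(y_\eps)}V\Big)\int_{B_1}m_\eps\le\int Vm_M\to0,
\]
we get $\operatorname{dist}(y_\eps,\mathcal Z)\to0$.

The rescaled triple solves \eqref{MFG} with
\[
V_\eps(x):=\eps^rV(y_\eps+\eps x),\qquad \lambda_\eps:=\eps^r\lambda_M.
\]
Here $V_\eps\to0$ locally in a H\"older norm, and $\lambda_\eps\to\lambda^*<0$ by \eqref{lam}. Also $1+V_\eps(y)\le(1+A)(1+V_\eps(x))$ for $|x-y|\le1$. So \eqref{local} holds uniformly in $\eps$. By the $L^1$ convergence, $m_\eps^\alpha=o(1+V_\eps)$ at infinity, again uniformly. Thus Proposition \ref{reg}(ii) applies with a single constant.

It follows that $|x_\eps-y_\eps|=O(\eps)$. Passing to a subsequence and translating the limit, we may take $y_\eps=x_\eps$. Since $m_\eps$ and $w_\eps$ are uniformly bounded, the equation $\Delta m_\eps=\nabla\cdot w_\eps$ bounds $m_\eps$ in $C^{0,1/2}_{\loc}$. Lemma \ref{boot} and Schauder's estimates then make $u_\eps$ precompact in $C^2_{\loc}$, and we can pass to the limit in the system.

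The uniform bound $m_\eps+|w_\eps|\le Ce^{-c|x|^\beta}$ turns locally uniform convergence into convergence in every $L^s$. It also keeps the maximum points of $m_\eps$ bounded, which gives $|\bar x_\eps-x_\eps|=O(\eps)$.
\end{proof}

\subsection{The Blow-up Rate}

\begin{proof}[Proof of Theorem \ref{T5}]
For $\nu>0$ let $\psi_\nu(t):=\delta t^r+\nu t^{-q}$. This function is smallest at $t_\nu:=(q\nu/(r\delta))^{1/(q+r)}$, and
\[
\min\psi_\nu=\frac{q+r}q\Big(\frac{q\nu}r\Big)^{\frac r{q+r}}\delta^{\frac q{q+r}}.
\]
Choose $j$ and $y'$ with $q_j=q$ and $h_j(y')=h$. Use \eqref{test} with $t=t_h\to\infty$ and $x_0=z_j+y'/t$. Since $V(z_j+x)\le C|x|^qe^{C|x|}$, dominated convergence gives $e_M\le(1+o(1))\min\psi_h$.

On the other hand, \eqref{coer} gives
\[
e_M\ge\psi_{\nu_\eps}(1/\eps),\qquad \nu_\eps:=\eps^{-q}\int V(x_\eps+\eps x)m_\eps(x)\,dx.
\]
Comparing the two bounds shows that $\limsup\nu_\eps\le h$.

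Take any subsequence along which $x_\eps\to z_i$. By Fatou's lemma, the boundedness of $\nu_\eps$ forces $q_i=q$ and $|x_\eps-z_i|=O(\eps)$. If $(x_\eps-z_i)/\eps\to y$, Fatou's lemma also gives $\liminf\nu_\eps\ge h_i(y)\ge h$. Therefore $h_i(y)=h$, $\nu_\eps\to h$, and $e_M\sim\psi_h(1/\eps)\sim\min\psi_h$. Finally,
\[
\frac{\psi_h(\tau t_h)}{\psi_h(t_h)}=\frac{q\tau^r+r\tau^{-q}}{q+r}
\]
tends to $1$ only if $\tau\to1$. Hence $\eps\sim1/t_h$.
\end{proof}

\section{Discussion}

The critical mass theorem of \cite{CKWZ} reduces to the direct method, one interior estimate, and the duality inequality \eqref{defect}. One argument covers all $r>1$. Because the coupling is never regularized, it applies to every minimizer.

The proof also removes the moment condition from the Gagliardo-Nirenberg type inequality and allows potentials of arbitrarily slow growth, such as $\log(1+|x|)$. Both points were raised in \cite{CKWZ}; a weaker moment condition was later obtained in \cite{KTZ}. We have not treated potentials of faster than exponential growth, since (V) enters the decay estimate and the test \eqref{test}. Nor do we address the uniqueness or symmetry of optimizers, so the limit in Theorem \ref{T4} is obtained only along subsequences.

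\end{document}
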